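# Free lunches and martingale measures for diffusions perturbed by rough noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central theorem of Coviello, Di Girolami and Russo excludes arbitrage, within a restricted class 𝒜 of strategies, for prices that need not be semimartingales. They ask whether an 𝒜-martingale measure exists. We consider multi-asset local volatility models perturbed by an independent noise, with strategies that use the spot price and the history up to the last monitoring date. We give a necessary and sufficient condition for such a measure to exist, and a strictly weaker necessary and sufficient condition for the absence of free lunches. The answer to their question is negative in general, but positive in the mixed fractional Black–Scholes model for every H>1/2. In that model we also remove the continuity assumption on spot strategies. The main tool is a characterisation of the continuous positive flows of densities that are the marginals of a measure equivalent to a given diffusion.

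## 1. Previously known results

Let S be a continuous discounted price on [0,T] and 𝒜 a linear space of strategies. The gains are the forward integrals G_t=∫₀ᵗ h·d⁻S. Each property below implies the one before it.

- **(NA)** If G_T≥0 a.s., then G_T=0 a.s.
- **(NFLVR)** If Gᵏ_T≥−ε_k a.s. and ε_k→0, then Gᵏ_T→0 in probability.
- **(MM)** There is an *𝒜-martingale measure*, that is, a probability Q∼P with E_Q G_t=0 for all t and all h∈𝒜.

The central theorem of [CDR, §4.5.2], which builds on Bender, Sottinen and Valkeila [BSV], proves (NA). It assumes that S has full support and the quadratic variation of a nondegenerate martingale model, and that terminal gains are continuous functionals of the path. The remark closing that section asks whether (MM) holds.

Related work gives (NA) in other settings:

- Mishura and Valkeila [MV] treat smooth Markov strategies in the mixed fractional model.
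- Bender [B] treats all simple strategies in Black–Scholes models perturbed by an independent noise of Hölder exponent above 1/2.
- Schied and Voloshchenko [SV] treat delta hedges in multi-asset local volatility models.

Ichiba and Shi [IS] show, in a rough path setting, that (MM) is equivalent to an abstract Kreps–Yan closure condition. Cheridito [Ch] shows that the mixed fractional model is equivalent to Black–Scholes for H>3/4, and is not a semimartingale for 1/2<H≤3/4. In the latter range, to my knowledge, neither (NFLVR) nor (MM) was known even for smooth spot strategies.

Property (MM) is tied to prescribing marginals [FWY, CDR]. The classical constructions of diffusions with a given flow of marginals assume finite energy or finite entropy [Ca, CL]. They do not apply here, because the flows we need may be nowhere differentiable in time.

## 2. New results

### The model

Call a function of (t,x) *regular* if it is bounded and uniformly Hölder continuous. Let a(t,x) be a symmetric d×d matrix satisfying:

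**(A)** a is uniformly positive definite, and a and its first x-derivatives are regular.

Put σ=a^{1/2}, b=−½(a₁₁,…,a_dd) and L=½Σa_{kl}∂_k∂_l+b·∇. Let p(s,x;t,y) be the transition density of L, which describes risk-neutral log-prices.

Let W be a Brownian motion. Let Z be independent of W, with Z₀=0, zero quadratic variation, and Hölder paths of any positive exponent. The prices are Sᵏ=exp(Xᵏ), where

$$X_t=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s+Z_t .$$

The three properties depend only on the null sets of P, so any drift obtained by an equivalent change of measure is also covered.

### The strategies

Fix dates 0=t₀<…<t_n=T and let 𝒢_i=σ(Z; X_s, s≤t_i). The trader is thus allowed to know the entire path of Z.

A strategy in 𝒜 holds ∂_kF_i(t,X_t)/Sᵏ_t shares of asset k for t∈(t_i,t_{i+1}). Here F_i is a 𝒢_i-measurable random function, continuous on [t_i,t_{i+1}]×ℝᵈ and C^{1,2} for t_i<t<t_{i+1}. We require, for some constant C,

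$$|F_i|+|(\partial_t+L)F_i|\le C\exp\Big(C|x|+C\sum_{j\le i}|X_{t_j}|\Big).\tag{1}$$

No continuity in the past is assumed. The class contains the delta hedges of discretely monitored options of polynomial growth considered in [SV]. For d=1 it contains the class 𝒜ⁿ_S of [CDR] with these dates.

Itô's formula for forward integrals [RV] is proved pathwise, so it applies to random F_i. For t∈[t_i,t_{i+1}] it gives

$$G_t-G_{t_i}=F_i(t,X_t)-F_i(t_i,X_{t_i})-\int_{t_i}^t(\partial_s+L)F_i(s,X_s)\,ds,\tag{2}$$

where the forward integral is taken as improper at the dates. Define

$$\Lambda_i=\limsup_{h\downarrow0}\frac1h\Big|\sigma(t_i,X_{t_i})^{-1}(Z_{t_i+h}-Z_{t_i})\cdot(W_{t_i+h}-W_{t_i})\Big|,\qquad 0\le i<n .$$

**Theorem 1.**

(a) (NA) always holds.

(b) (NFLVR) holds if and only if Λ_i<∞ a.s. for all i.

(c) (MM) holds if and only if Λ_i=0 a.s. for all i. In that case Q can be chosen so that Z keeps its law and

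$$Q(X_t\in dy\mid\mathcal G_i)=p(t_i,X_{t_i};t,y)\,dy,\qquad t_i<t\le t_{i+1}.\tag{3}$$

Part (a) is a variant of the known results and is included for comparison. Parts (b) and (c) are new.

By the law of the iterated logarithm, Λ_i=0 whenever Z_{t_i+h}−Z_{t_i}=o(√(h/log log(1/h))). So **(MM) holds for every independent noise of Hölder exponent above 1/2**. This covers the mixed Black–Scholes models of [B], including the mixed fractional model for all H>1/2.

Theorem 1 rests on the next result. For a measure R on paths, write |R| for its mass and R_t for its marginal at time t.

**Theorem 2.** Let P be the law of a diffusion Y started at y₀, with diffusion matrix satisfying (A) and regular drift. Let q_t be the density of Y_t. Let ρ be continuous and strictly positive on (0,T]×ℝᵈ, with ∫ρ_t=1 for all t. Put

$$\ell=\liminf_{t\downarrow0}\rho_t(Y_t)/q_t(Y_t),$$

which is a.s. constant. Then

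$$\max\{|R|:\ R\ll P,\ R_t\le\rho_t\text{ for all }t\in(0,T]\}=\ell .$$

If ℓ>0, the maximum is attained by some R∼P. In particular, ρ is the flow of marginals of a probability equivalent to P if and only if ℓ=1.

The last theorem removes the continuity hypothesis of [CDR] in the mixed fractional model, for their full class of spot strategies.

**Theorem 3.** Let B be a fractional Brownian motion of index H∈(1/2,1), independent of W. Let S_t=s₀exp(σ(W_t+ηB_t)−σ²t/2), with constants s₀,σ,η>0. There is an explicit Gaussian law Q∼P with the following property. For every **Borel** function φ of polynomial growth, the forward integral ∫₀ᵗφ(s,S_s)d⁻S_s exists and has Q-mean zero for all t.

Theorem 1 assumes more structure than the theorem of [CDR]. Section 6 shows that some restriction on the model, and some restriction on the strategies, are both necessary for the stronger conclusions.

## 3. Proof of Theorem 2

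We use the following standard facts for diffusions satisfying (A) with regular drift; see [F, Ch. 1–2], [LSU, Ch. IV] and [StV]. Write γ_Σ for the N(0,Σ) density.

**(D1)** The transition density is continuous and strictly positive. For some C,ϑ>0,

$$|q(s,x;t,y)-\gamma_{(t-s)a(s,x)}(y-x)|\le C(t-s)^\vartheta\gamma_{C(t-s)I}(y-x).$$

**(D2)** The backward equation with smooth compactly supported terminal value and source has a solution, given by the Feynman–Kac formula, that is bounded and C^{1,2} with bounded derivatives.

**(D3)** The law has full support among paths with the given starting point, and Blumenthal's zero-one law holds. A bounded change of drift gives an equivalent law.

By (D1), for bounded continuous f the functions

$$(s,x)\mapsto\int q(s,x;t,y)f(y)\,dy,\qquad (t,y)\mapsto\int f(x)q(s,x;t,y)\,dx\tag{4}$$

are bounded and continuous, and extend continuously to s=t with value f. To see the last point, rescale y−x by √(t−s) and use dominated convergence.

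### 3.1 The upper bound

Put r_t=ρ_t(Y_t)/q_t(Y_t), a continuous process on (0,T]. In each interval [2^{-j-1}T,2^{-j}T] choose a finite set on which the minimum of r is within 2^{-j} of its minimum over the interval, with probability at least 1−2^{-j}. By Borel–Cantelli this gives deterministic times s_k↓0 with liminf r_{s_k}=ℓ a.s.

Suppose R=gP has R_t≤ρ_t. Fix N and put ξ_k=E[g∧N | Y_s, s≥s_k]. Then ξ_k→g∧N a.s. By the Markov property,

$$E[\xi_k\mid\mathcal F_{s_k}]=E[g\wedge N\mid Y_{s_k}]\le r_{s_k}.$$

Hunt's lemma [BD, Theorem 2] says that if ξ_k→ξ boundedly a.s. and σ-fields ℋ_k decrease to ℋ, then E[ξ_k|ℋ_k]→E[ξ|ℋ] a.s. So by Blumenthal's law the left side tends to E[g∧N]. Letting N→∞ gives |R|≤ℓ.

### 3.2 Flows and pieces

We build the maximiser as a sum of measures, each of which uses up a fixed fraction of the mass still available.

A *λ-flow* is a lower semicontinuous function ρ:(0,T]×ℝᵈ→(0,∞) such that ∫ρ_t is finite and independent of t, and

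$$\liminf_{t\downarrow0}\rho_t(Y_t)/q_t(Y_t)\ge\lambda\quad P\text{-a.s.}$$

A *piece* is a finite measure R≪P together with an upper semicontinuous u≥0 on (0,T]×ℝᵈ, such that u_t is a density of R_t for every t and

$$\limsup_{(t,y)\to(0,y_0)}u_t(y)/q_t(y)\le|R|.$$

These definitions immediately give:

$$\text{if $\rho$ is a $\lambda$-flow and $(R,u)$ is a piece with $u\le\rho/2$, then $\rho-u$ is a $(\lambda-|R|)$-flow.}\tag{5}$$

**Lemma 4.** Let 0<δ≤T, and let P′ be obtained from P by replacing the drift on [δ,T] with another regular drift. Let w≥0 be bounded and continuous. Let Γ⊂[0,T]×ℝᵈ be compact and nonempty, and let E_Γ be the event that the graph of Y lies in Γ.

Then w(Y_δ)P′ has a marginal density u⁰ that is continuous on (0,T]×ℝᵈ. Moreover, R=1_{E_Γ}w(Y_δ)P′ is a piece with a density u≤u⁰1_Γ.

*Proof.* First let g=∏f_j(Y_{s_j}), where 0<s₁<…<s_m=T, δ is one of the s_j, and the f_j≥0 are bounded and continuous. For t different from the s_j, the marginal density of gP′ is u⁻_t u⁺_t. Here u⁻_t is the density of Y_t under ∏_{s_j<t}f_j(Y_{s_j})P′, and

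$$u^+_t(y)=E'\Big[\prod_{s_j>t}f_j(Y_{s_j})\,\Big|\,Y_t=y\Big].$$

By (4), both factors are continuous between the s_j and have locally uniform one-sided limits at each s_j. Crossing s_j moves the factor f_j(y) from u⁺ to u⁻. So the product extends to a continuous marginal density on (0,T]×ℝᵈ. For t<s₁ we have u⁻_t=q_t, and u⁺_t(y)→E′g as (t,y)→(0,y₀).

Taking g=w(Y_δ) gives u⁰. Next take increasing finite sets D_k⊂(0,T] with dense union, and put

$$g_k=w(Y_\delta)\prod_{s\in D_k}\big(1-k\operatorname{dist}((s,Y_s),\Gamma)\big)^+ .$$

Then g_k↓1_{E_Γ}w(Y_δ), so the corresponding continuous densities uᵏ≤u⁰ decrease. The function u=1_Γ inf_k uᵏ is upper semicontinuous and is a density of R_t for each t. The upper limit of u/q at (0,y₀) is at most inf_k E′g_k=|R|. ∎

**Lemma 5.** If ρ is a λ-flow with λ>0, there is a piece with u≤ρ/2 and R∼P.

*Proof.* Almost surely inf_{0<t≤T}ρ_t(Y_t)/q_t(Y_t)>0. By inner regularity there are compact sets of paths K_k, k≥1, covering almost every path, such that this infimum is at least some c_k∈(0,1] on K_k.

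Let Γ_k be the union of the graphs of the paths in K_k; it is compact. Lemma 4, with P′=P and w=1, gives pieces (R_k,u_k) with u_k≤q1_{Γ_k}≤ρ/c_k. Take

$$(R,u)=\sum_{k\ge1}2^{-k-1}c_k(R_k,u_k).$$

The series for u/q converges uniformly, so this is a piece. It has both required properties. ∎

**Lemma 6.** If ρ is a λ-flow with λ>0, there is a piece with u≤ρ/2 and |R|≥λ/8.

*Proof.* Dividing by λ, assume λ=1. Put m=∫ρ_t.

*Near time zero.* Choose δ∈(0,T) and a compact set K of paths with P(K)>0.9, on which

$$\rho_t(Y_t)>0.9\,q_t(Y_t)\quad\text{for all }0<t\le\delta .$$

In particular ∫min(q_δ,ρ_δ)≥0.81.

*A smooth flow below ρ.* For each s∈[δ,T] choose f_s∈C_c^∞(ℝᵈ) with 0≤f_s<ρ_s and ∫f_s=m−0.1. By lower semicontinuity and compactness of the support, f_s≤ρ_t for t near s. A finite smooth partition of unity (χ_j) on [δ,T] therefore gives

$$v_t=\sum_j\chi_j(t)f_{s_j}\le\rho_t,\qquad\int v_t=m-0.1 .$$

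Each f_{s_j}−f_{s₁} has integral zero, so it equals div H_j for a smooth compactly supported field H_j. Then J=−Σχ_j′H_j satisfies ∂_tv+div J=0.

Choose N so that all these supports lie in {|y|<N}. Let ψ(y)=exp(−√(1+|y|²)) and ν=v+εψ. For small ε>0,

$$\nu\le2\rho\quad\text{on }\Gamma_2=[\delta,T]\times\{|y|\le N+1\}.$$

*A drift producing ν.* Following Nelson's formula (see [Ca]), put

$$\beta=\big(J+\tfrac12\operatorname{div}(a\nu)\big)/\nu .$$

This drift is regular. On {|y|≥N} it equals div(aψ)/(2ψ), which does not depend on ε.

Let L^β be the generator with matrix a and drift β. If F solves (∂_t+L^β)F=0 as in (D2), integration by parts gives

$$\frac d{dt}\int F\nu=\int\nabla F\cdot\big(\tfrac12\operatorname{div}(a\nu)-\beta\nu+J\big)=0 .$$

Hence the L^β-diffusion started at time δ from the measure ν_δ has marginals ν_t.

Take a smooth f with 0≤f≤1, equal to 0 for |y|≤N and to 1 for |y|≥N+1. By Dynkin's formula at the hitting time of {|y|≥N+1}, the mass of the paths that reach this set is at most

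$$\int f\nu_\delta+\int_\delta^T\!\!\int|L^\beta f|\,\nu\le C\varepsilon ,$$

with C independent of ε. Fix ε so that also Cε≤0.1.

*Gluing.* Apply Lemma 4 with drift β, weight w=min(1,ν_δ/q_δ) and Γ=Γ₁∪Γ₂. Here Γ₁ is the union of the graphs over [0,δ] of the paths in K.

We have u⁰≤q for t≤δ and u⁰≤ν for t≥δ. Therefore u≤2ρ. The mass of w(Y_δ)P′ is

$$\int\min(q_\delta,\nu_\delta)\ge\int\min(q_\delta,\rho_\delta)-\int(\rho_\delta-v_\delta)\ge0.71 .$$

Restricting to E_Γ removes at most 0.1 on [0,δ] and at most 0.1 on [δ,T]. So |R|>1/2, and (R/4,u/4) is the required piece. ∎

### 3.3 Conclusion

If ℓ=0, take R=0. Otherwise ρ is an ℓ-flow. Subtract the piece R⁰∼P given by Lemma 5. Then, using (5), repeatedly subtract pieces R¹,R²,… given by Lemma 6.

Put λ_k=ℓ−Σ_{j≤k}|Rʲ|. By §3.1, λ_k≥0. We stop if λ_k=0; otherwise λ_{k+1}≤(7/8)λ_k. Thus R=ΣRʲ is equivalent to P, has mass ℓ, and satisfies R_t≤ρ_t. If ℓ=1, both sides have mass one, so R_t=ρ_t. ∎

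## 4. Proof of Theorem 1

Fix i and condition on θ=(Z,X_{·∧t_i}), which generates 𝒢_i. Let P_θ be the conditional law of X on [t_i,t_{i+1}].

When working within this period, shift time so that it becomes [0,τ], and restart W at zero. Write z for the increment of Z, y₀ for the starting point, and p_t for the transition density of L from that point.

Then Y=X−z is a diffusion with coefficients a(t,y+z_t) and b(t,y+z_t). These satisfy the hypotheses of Theorem 2 because z is Hölder. Apply that theorem to ρ_t(y)=p_t(y+z_t), and call the resulting constant ℓ(θ). Translating back to X gives:

$$\ell(\theta)=\max\{|R|:R\ll P_\theta,\ R_t\le p_t\ \ \forall t\},\quad\text{attained by some }R\sim P_\theta\text{ if }\ell(\theta)>0.\tag{6}$$

### Step 1. ℓ>0 exactly when Λ_i<∞, and ℓ=1 exactly when Λ_i=0

Let σ₀=σ(0,y₀), a₀=σ₀² and ζ=σ₀⁻¹z. Then Λ_i=limsup|ζ_t·W_t|/t.

Suppose first that |z_t|/√t→∞ along a sequence t↓0. The variables (Y_t−y₀)/√t are tight. By (D1), along that sequence t^{d/2}ρ_t(Y_t)→0 in probability, while t^{d/2}q_t(Y_t) is bounded away from zero in probability. So ℓ=0. Also ζ_t·W_t/t is Gaussian with variance tending to infinity, so Λ_i=∞.

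Now suppose z_t=O(√t). Almost surely σ(t,X_t)−σ₀=O(tᶜ) for some c>0. The martingale ∫(σ−σ₀)dW therefore has bracket O(t^{1+2c}), and a time change gives

$$Y_t-y_0=\sigma_0W_t+o(\sqrt t)\quad\text{a.s.}$$

Thus both Y_t−y₀ and Y_t+z_t−y₀ are O(√(t log log(1/t))). At such points γ_{CtI}/γ_{ta₀} is at most a power of log(1/t), so the relative error in (D1) tends to zero. Hence

$$\frac{\rho_t(Y_t)}{q_t(Y_t)}=\exp\Big(-\frac{\zeta_t\cdot W_t}{t}-\frac{|\zeta_t|^2}{2t}+o(1)\Big).$$

The two upper limits of ±ζ_t·W_t/t+|ζ_t|²/(2t) are constants, and they are equal by symmetry. Consequently

$$-\log\ell=\limsup_{t\downarrow0}\Big(\frac{|\zeta_t\cdot W_t|}{t}+\frac{|\zeta_t|^2}{2t}\Big).$$

This is finite exactly when Λ_i is finite. It vanishes exactly when Λ_i does, because Λ_i=0 forces the variance |ζ_t|²/t to tend to zero.

### Step 2. Nonnegative wealth, and part (a)

For a constant v put V_i=v+G_{t_i}. By (2), given θ we have V_{i+1}=Ψ(X), where

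$$\Psi(\omega)=c+\phi(\omega_\tau)+\int_0^\tau f(t,\omega_t)\,dt .$$

Here φ and f are continuous, on ℝᵈ and (0,τ)×ℝᵈ respectively, and grow at most exponentially. Apply Itô's formula to the L-diffusion, localise, and use (1) for domination. This gives

$$V_i=c+\int\phi\,p_\tau+\int_0^\tau\!\!\int f\,p .\tag{7}$$

Suppose V_{i+1}≥0 a.s. Since Ψ is continuous and P_θ has full support, Ψ≥0 on all continuous paths from y₀. Every bounded Borel function y(·) is an a.e. limit of uniformly bounded continuous paths with arbitrarily prescribed endpoints. Hence, for every x∈ℝᵈ,

$$c+\phi(x)+\int_0^\tau f(t,y(t))\,dt\ge0 .$$

Let y(t) minimise f(t,·) over the first k points of a dense sequence, and let k→∞. With φ_*=inf φ and f_*(t)=inf f(t,·), we find that φ_* is finite, f_* is integrable, and c′=c+φ_*+∫f_*≥0. Therefore

$$\Psi(\omega)=c'+(\phi-\phi_*)(\omega_\tau)+\int_0^\tau(f-f_*)(t,\omega_t)\,dt$$

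is a sum of nonnegative terms. Comparing with (7) yields:

1. V_i≥0.
2. If V_i=0, then Ψ≡0, because p>0.
3. ∫Ψ dR≤V_i for every measure R with R_t≤p_t for all t.

If G_T≥0, backward induction with item 1 gives G_{t_i}≥0 for all i. Forward induction with item 2 then gives G_T=0. This proves (a).

### Step 3. Sufficiency in (b) and (c)

Suppose all Λ_i are finite a.s. By (6) and Step 1, for almost every θ there is R∼P_θ with R_t≤p_t. If all Λ_i vanish, we also require |R|=1.

The set of such pairs (θ,R) is Borel. Indeed, absolute continuity is a Borel relation [DF], and by weak continuity the marginal inequalities need only be checked at rational times. The Jankov–von Neumann theorem [K, 18.1] gives a universally measurable selection θ↦R_θ, which agrees a.e. with a Borel one.

Jointly measurable versions of dR_θ/dP_θ define strictly positive 𝒢_{i+1}-measurable variables D_i. Put D=D₀⋯D_{n−1}.

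If G_T≥−ε, Step 2 with v=ε gives V_i≥0 and E[D_iV_{i+1}|𝒢_i]≤V_i for all i. Hence E[D(ε+G_T)]≤ε. Since D>0 does not depend on the strategy, (NFLVR) follows.

If all Λ_i vanish, then E[D_i|𝒢_i]=1 and R_θ has marginals exactly p_t. So Q=DP is an equivalent probability that preserves the law of Z and satisfies (3). Under Q, the vector (X_{t₁},…,X_{t_i},X_t) has the same law as for the L-diffusion. By (1), all terms of (2) are then integrable. By Fubini's theorem and (7), with t in place of the end of the period, E_Q[G_t−G_{t_i}|𝒢_i]=0. This proves (MM).

### Step 4. Necessity in (b) and (c)

Fix a countable family 𝒯 of nonzero nonnegative functions in C_c^∞((t_i,t_{i+1})×ℝᵈ), uniformly dense among the nonnegative continuous functions of compact support.

For f∈𝒯, let F^f solve (∂_t+L)F^f=−f with zero value at t_{i+1}. The corresponding strategy gains I(f)−c(f) over the period, where

$$I(f)=\int f(t,X_t)\,dt,\qquad c(f)=F^f(t_i,X_{t_i})=\iint f\,p>0 .$$

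Its gain is at least −c(f) at all times. It may be multiplied by any bounded 𝒢_i-measurable variable.

If Q is an 𝒜-martingale measure, then E_Q[I(f)|𝒢_i]=c(f) for all f∈𝒯. So the conditional law Q_θ∼P_θ has marginals p_t for almost all t, and hence for all t by weak continuity. By (6), ℓ(θ)=1, so Λ_i=0. This completes (c).

Now assume (NFLVR). By scaling, the convex set

$$\mathcal K=\{1+G_T:\ G_t\ge-1\text{ for all }t\}$$

is bounded in probability. Yan's theorem [Y] says that for a convex subset of L¹ that contains 0 and is bounded in probability, there is a bounded g>0 with sup E[gξ]<∞ over that set. Apply it to the bounded nonnegative variables dominated by an element of 𝒦. We obtain g>0 with M=sup_{ξ∈𝒦}E[gξ]<∞.

Take f₁,…,f_m∈𝒯 and disjoint A_k∈𝒢_i such that c(f_k) is bounded away from zero on A_k. The strategy Σ1_{A_k}F^{f_k}/c(f_k) shows that

$$E\Big[g\sum_k1_{A_k}I(f_k)/c(f_k)\Big]\le M .$$

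Optimising the sets A_k and using monotone convergence, we find that

$$U=\sup_{f\in\mathcal T}E[gI(f)\mid\mathcal G_i]/c(f)$$

has mean at most M, so it is finite a.s. The measure (1+U)⁻¹E[g|𝒢_{i+1}]P_θ is nonzero and has marginals at most p_t. By (6), ℓ(θ)>0, so Λ_i<∞. ∎

## 5. Proof of Theorem 3

### The measure

Put α=2H−1, k(u)=Hα|u|^{α−1} and ξ=W+ηB. Recall that

$$E\Big[\int f\,dB\int g\,dB\Big]=\iint f(r)g(s)k(r-s)\,dr\,ds .$$

Define e(t)=Σ_{j≥0}e_jt^{jα} by

$$e_0=1,\qquad e_{j+1}=\frac{\eta^2H\,\mathrm{Beta}(j\alpha+1,\alpha)}{j+1}\,e_j .$$

The beta factor is at most 1/α, so the series converges for all t. Comparing coefficients gives

$$te'(t)=\eta^2\int_0^tk(t-s)e(s)\,ds.\tag{8}$$

Put κ=e′/e, so that κ(t)=O(t^{α−1}). Let Q be the law under which B is a fractional Brownian motion and W̃=W+∫κξ dt is an independent Brownian motion. Solving this linear equation gives

$$\xi_t=e(t)^{-1}\int_0^te\,d(\widetilde W+\eta B).$$

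By (8), the variance of the integral has derivative e²+2tee′=(te²)′. So Var_Q ξ_t=t.

It follows that ∫₀ᵀκ²ξ²dt has finite mean under both P and Q. A process of diffusion type with unit diffusion coefficient is equivalent to Wiener measure when its drift is a.s. square integrable under both laws [LS, Theorem 7.7]. Applying this conditionally on B gives Q∼P.

### Expansion of the regularised integral

We work under Q from now on. Put ψ_s=φ(s,S_s)S_s. This is a function of (s,ξ_s) whose moments of every order are bounded in s. Let Δ denote the increment over [s,(s+ε)∧T].

In every Lᵖ, Δξ−ΔW̃=O(ε^H) uniformly in s. Taylor's formula therefore gives

$$\frac{\Delta S}{S_s}=\sigma\Delta\xi+\frac{\sigma^2}2\big((\Delta\widetilde W)^2-\Delta s\big)+o(\varepsilon)$$

in L⁴, uniformly in s. The variables ψ_s((ΔW̃)²−Δs)/ε are bounded in L² and orthogonal at times more than ε apart. So their time integral tends to zero in L².

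It remains to treat ε⁻¹∫₀ᵗψ_sΔξ ds, where dξ=dW̃−κξ ds+η dB. The backward averages of ψ1_{[0,t]} converge in L²(ds×Q). By the stochastic and ordinary Fubini theorems, the first two contributions converge in L¹ to

$$\int_0^t\psi\,d\widetilde W-\int_0^t\psi_s\kappa(s)\xi_s\,ds.\tag{9}$$

### The fractional term

Put Ḃ^ε_s=ΔB/ε and I^ε_t=∫₀ᵗψ_sḂ^ε_s ds. Fix 0<r<s<T.

The pair (ξ_r,ξ_s) generates the same σ-field as the integrals of e against W̃+ηB over [0,r] and [r,s]. Since e≥1, the covariance matrix of these two integrals is at least diag(r,s−r). Their covariances with any Ḃ^ε_u are bounded by Cr^α and C(s−r)^α respectively, and converge as ε→0.

Hence the Gaussian variable m^ε_u=E[Ḃ^ε_u|ξ_r,ξ_s] converges in every Lᵖ, and

$$E(m_u^\varepsilon)^2\le C\big(r^{2\alpha-1}+(s-r)^{2\alpha-1}\big).$$

Gaussian conditioning gives

$$E[\dot B_r^\varepsilon\dot B_s^{\varepsilon'}\mid\xi_r,\xi_s]=E[\dot B_r^\varepsilon\dot B_s^{\varepsilon'}]-E[m_r^\varepsilon m_s^{\varepsilon'}]+m_r^\varepsilon m_s^{\varepsilon'} .$$

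The first term on the right tends to k(s−r). It is at most C(s−r)^{α−1}, because the average of |x|^{α−1} over any interval with endpoint x₀ is at most C|x₀|^{α−1}.

By Hölder's inequality, E[ψ_rψ_sḂ^ε_rḂ^{ε′}_s] therefore converges as ε,ε′→0. It is dominated by the integrable function C((s−r)^{α−1}+r^{α−1}).

Dominated convergence now shows that I^ε_t is Cauchy in L². Its limit satisfies E|I_t−I_{t′}|²≤C|t−t′|^{1+α}, so it has a continuous version. Thus the forward integral exists.

Finally, by (8), Cov(ξ_s,ηḂ^ε_s)→sκ(s), and this covariance is bounded by Cs^α. Since Var ξ_s=s,

$$E[\eta I_t^\varepsilon]=\int_0^tE[\psi_s\xi_s]\,\frac{\operatorname{Cov}(\xi_s,\eta\dot B_s^\varepsilon)}s\,ds\longrightarrow\int_0^t\kappa(s)E[\psi_s\xi_s]\,ds .$$

This cancels the mean of (9). ∎

## 6. Sharpness

Take d=1, a=1, x₀=0, n=1 and a deterministic noise Z=z.

**The question of [CDR] has a negative answer, even for smooth spot strategies and even under (NFLVR).** Let z be smooth on (0,T], with z_t=√(t/log log(1/t)) near zero. By the law of the iterated logarithm, Λ₀=√2. By Theorem 1, (NFLVR) holds and (MM) fails.

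The proof that (MM) fails uses only the strategies F^f of Step 4. These hold a bounded continuous function of (t,S_t), and their terminal gains are continuous in the path. The price has the Black–Scholes quadratic variation and full support among positive paths. So the span of these strategies satisfies the hypotheses of the theorem of [CDR].

With z_t=√t we have Λ₀=∞, so those hypotheses do not imply (NFLVR) either.

**General continuously monitored factors cannot be added to Theorem 1.** The no-arbitrage results of [BSV, CDR] allow strategies to depend on path functionals of bounded variation. One such functional can create a free lunch even when Λ₀=0.

Let z have Hölder exponent above 1/2 and belong to H¹ on no interval. Put τ_j=2^{-j}T. Choose g_j∈C_c^∞(τ_{j+1},τ_j) with ‖g_j‖₂=1 and −∫g_j′z≥j. Choose c_j>0 with c_{j+1}≤c_j/2, decreasing so fast that g=Σc_jg_j is smooth.

With the factor V_t=∫₀ᵗg′(s)X_s ds, put

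$$N_t=g(t)X_t-V_t+\tfrac12\int_0^tg\,ds=\int_0^tg\,\frac{d^-S}{S}.$$

The strategy 2N_tg(t)1_{t≤τ_j}/((jc_j)²S_t) is a smooth function of (t,S_t,V_t). Its gain is

$$G^j_t=(jc_j)^{-2}\Big(N_{t\wedge\tau_j}^2-\int_0^{t\wedge\tau_j}g^2\,ds\Big)\ge-\frac2{j^2}.$$

The variable N_{τ_j} is Gaussian, with mean at least jc_j and variance at most 2c_j². So P(Gʲ_T≥1/2)→1, and (NFLVR) fails.

We do not settle whether (MM) survives the addition of particular factors, such as the running maximum.
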